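\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Ms}{\mathbb M^{n\times n}_{\rm sym}}
\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rc}{\rho^\circ}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\conv}{conv}
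\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Shape optimization of nonlinear structures]{Shape optimization of nonlinear structures at every volume fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work determines the relaxation of the minimal compliance problem for a class of nonlinear materials, with true voids and a hard mass constraint of arbitrary size. In elasticity, the exact relaxation at positive mass has been known for quadratic energies, through the work of Kohn \& Strang and Allaire \& Kohn. We find the optimal energy of a porous medium whose stress energy is any convex increasing function of a positive definite quadratic form. This covers power-law materials and ideally plastic materials with an ellipsoidal yield surface. The form may be arbitrarily anisotropic in two dimensions; in higher dimensions it is isotropic with nonnegative Poisson ratio. The optimal energy is the value of a one-dimensional variational problem built from the Michell integrand, which therefore governs optimal structures of every mass, and not only light ones. The result follows from a comparison principle: every equilibrated stress field in a porous medium can be replaced by a laminate that is at least as good for all these materials at once. For strictly convex laws, the resulting bound is strictly stronger than the classical nonlinear Hashin--Shtrikman bound at every nonsingular stress. The proofs rest on an obstacle problem that enlarges the voids, a Bessel inequality for divergence-free fields, and an analysis of the lamination directions along optimal paths.
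\end{abstract}

\maketitle

\section{Introduction}

We study the following question of structural optimization:
\begin{quote}
A load $f$ acts on the boundary of a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$. Which shape $\omega\subset\Omega$ of prescribed volume $m$ carries this load best?
\end{quote}
As in~\cite{BIR}, the admissible shapes for $0<m<|\Omega|$ are
\[
\A_m:=\{\omega\subset\Omega:\ \omega\text{ Lipschitz domain},\ \partial\Omega\subset\partial\omega,\ |\omega|=m\}.
\]
To describe the material, fix a symmetric positive definite elasticity tensor $\C$ and set
\[
q(\tau):=\C^{-1}\tau:\tau,\qquad |\tau|_q:=\sqrt{q(\tau)},\qquad \tau\in\Ms .
\]
Let $2\le p\le\infty$ and write $\|\sigma\|_p$ for the $L^p$-norm of $|\sigma|_q$. A stress $\sigma\in L^p(\Omega;\Ms)$, extended by zero, is \emph{admissible} if $-\dive\sigma=f$ in $\mathcal D'(\R^n;\R^n)$. We assume that $f$ is supported on $\partial\Omega$ and that an admissible stress exists. The cost of a shape is
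\[
\mathscr C(\omega):=\inf\{\|\sigma\|_p:\ \sigma\text{ admissible},\ \sigma=0\text{ outside }\omega\}.
\]
For $p<\infty$, the number $\mathscr C(\omega)^p/p$ is the compliance of a power-law material, and $p=2$ is linear elasticity. For $p=\infty$, the number $1/\mathscr C(\omega)$ is the limit load of an ideally plastic material with yield condition $q\le1$. Michell's original problem~\cite{Michell} also concerns design under a stress bound.

Minimizing shapes develop microstructure, so the task is to find the relaxed problem. Two regimes are understood. For $p=2$, the Hashin--Shtrikman bounds are attained by laminates and give the relaxed energy at every volume fraction~\cite{KS,AK,Allaire}. In the limit $m\downarrow0$, Bouchitt\'e~\cite{Bouchitte} predicted that the problem is governed by the \emph{Michell integrand}
\[
\rc:=\text{the norm with unit ball }\conv\{\tau\in\Ms:\ \det\tau=0,\ q(\tau)\le1\}.
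\]
The convergence of minimizers in this limit was proved by Babadjian, Iurlano and Rindler~\cite{BIR} for $q=|\cdot|^2$ and $n=2,3$, and by Andreakis, Iurlano and Rindler~\cite{AIR} for all quadratic energies. Gennaioli and Rindler~\cite{GR} proved an $L^1$ version of the associated vanishing mass conjecture.

Neither theory gives the answer for a nonlinear material of positive mass. The Hashin--Shtrikman argument uses Plancherel's identity and is tied to quadratic energies, while the vanishing-mass arguments see only the leading term as $m\downarrow0$. The known extensions of the Hashin--Shtrikman bound compare the material with a homogeneous linear one~\cite{TW,PC,PCS}, and we will see that they are almost never attained.

\subsection{Main results}

Throughout, we assume that
\begin{equation}\label{H}
n=2,\qquad\text{or}\qquad n\ge3\ \text{ and }\ \C\xi=\xi+\lambda(\tr\xi)\Id\ \text{ with }\lambda\ge0 .\tag{H}
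\end{equation}
Thus $\C$ is arbitrary in the plane. In higher dimensions it is, up to an irrelevant factor, any isotropic tensor with nonnegative Poisson ratio.

Let $0<\theta<1$ be a volume fraction of material and let $s_0:=1-\theta$. A \emph{path} to $\tau\in\Ms$ is a map $\Sigma\in H^1((s_0,1);\Ms)$ with $\Sigma(s_0)=0$ and $\Sigma(1)=\tau$. Its \emph{intensity} is the nonnegative function
\begin{equation}\label{Y}
Y_\Sigma(s):=\frac{\mathrm d}{\mathrm ds}\bigl[s\,q(\Sigma(s))\bigr]+s^2\rc(\Sigma'(s))^2 .
\end{equation}
One should picture a void of volume $s_0$ that is coated with successive thin layers. When the total volume has reached $s$, the mean stress is $\Sigma(s)$, and $Y_\Sigma(s)$ is the least possible mean value of $q$ in the next layers. We define
\[
N_p(\theta,\tau):=\inf\bigl\{\|Y_\Sigma^{1/2}\|_{L^p(s_0,1)}:\ \Sigma\text{ path to }\tau\bigr\},
\]
together with $N_p(1,\tau):=|\tau|_q$, $N_p(0,0):=0$, and $N_p(0,\tau):=\infty$ for $\tau\ne0$. The relaxed cost of a density $\theta\in L^\infty(\Omega;[0,1])$ is
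\[
\overline{\mathscr C}(\theta):=\inf\bigl\{\|N_p(\theta,\sigma)\|_{L^p(\Omega)}:\ \sigma\text{ admissible}\bigr\}.
\]

\begin{thm}\label{thm:main}
Assume \eqref{H}. Let $2\le p\le\infty$ and $0<m<|\Omega|$.
\begin{enumerate}[(i)]
\item {\bf Lower bound.} If $\omega_k\in\A_m$ and $\chi_{\omega_k}\wsto\theta$ in $L^\infty(\Omega)$, then $\overline{\mathscr C}(\theta)\le\liminf_k\mathscr C(\omega_k)$.
\item {\bf Recovery.} For every $\theta\in L^\infty(\Omega;[0,1])$ with $\int_\Omega\theta=m$, there are $\omega_k\in\A_m$ with $\chi_{\omega_k}\wsto\theta$ and $\mathscr C(\omega_k)\to\overline{\mathscr C}(\theta)$.
\item {\bf Convergence of almost-minimizers.} We have
\[
\inf_{\omega\in\A_m}\mathscr C(\omega)=\min\Bigl\{\overline{\mathscr C}(\theta):\ \int_\Omega\theta=m\Bigr\},
\]
and the minimizers on the right are exactly the weak* limits of minimizing sequences of shapes.
\end{enumerate}
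\end{thm}

The shapes in (ii) have exactly the prescribed volume and carry exactly the load $f$. No weak phase is placed in the voids.

Theorem~\ref{thm:main} rests on an optimal bound for porous media, which holds for more general materials. A \emph{material law} is a convex, lower semicontinuous function $G\colon[0,\infty)\to[0,\infty]$ with $G(0)=0$ that is finite near $0$ and not identically zero. The stress energy is $j^*:=G\circ q$, and we set
\begin{equation}\label{J}
J(\theta,\tau):=\inf\Bigl\{\int_{1-\theta}^1G(Y_\Sigma)\dd s:\ \Sigma\text{ path to }\tau\Bigr\}.
\end{equation}
Let $\T$ be a flat $n$-dimensional torus of unit volume.

\begin{thm}\label{thm:cell}
Assume \eqref{H}. Let $0<\theta<1$ and $\tau\in\Ms$.
\begin{enumerate}[(i)]
\item {\bf Comparison principle.} Let $\sigma\in L^2(\T;\Ms)$ be divergence-free, have mean $\tau$, and vanish on a set of measure $1-\theta$. Then there is a path $\Sigma$ to $\tau$ such that, for all material laws $G$ simultaneously,
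\[
\int_\T G(q(\sigma))\dd x\ \ge\ \int_{1-\theta}^1G(Y_\Sigma)\dd s\ \ge\ J(\theta,\tau).
\]
\item {\bf Optimality.} If $J(\theta,\tau)<\infty$, there are divergence-free fields $\sigma_k\in L^\infty(\R^n/\mathbb Z^n;\Ms)$, built from sequential laminates, with
\[
\int\sigma_k\to\tau,\qquad \liminf_k|\{\sigma_k=0\}|\ge1-\theta,\qquad \int j^*(\sigma_k)\to J(\theta,\tau).
\]
\end{enumerate}
\end{thm}

In particular, we obtain the div-quasiconvex envelope of the Kohn--Strang function for every exponent $2\le p<\infty$. If $h(0)=0$ and $h(\tau)=|\tau|_q^p+\beta$ for $\tau\neq0$, with $\beta>0$, then Theorem~\ref{thm:cell}(i) and Lemma~\ref{lem:real} give
\[
Q_{\dive}h(\tau)=\inf_{0\le\theta\le1}\{N_p(\theta,\tau)^p+\beta\theta\}.
\]
For $p=2$ this is the formula on which the upper bound in~\cite{BIR} relies.

The proof of Theorem~\ref{thm:cell} has two parts. In Section~\ref{sc:lower} we enlarge an arbitrary void set to a nested family of sets by means of an obstacle problem. The averages of $\sigma$ over these sets form a path, and a Bessel inequality bounds the integrals of its intensity by those of $q(\sigma)$. This path is not yet useful: its intensity need not be monotone, and the layers needed to realize it may carry stresses of different size, which a nonlinear material penalizes. In Section~\ref{sc:lam} we replace it by a path without either defect. The key point there is that, along a suitably optimized path, no new lamination direction is switched on abruptly. Sections~\ref{sc:real} and~\ref{sc:main} turn paths into shapes.

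The enlargement of the void is the classical partial balayage~\cite{GS,GRoos}. We take from Ouyang, Spector and Stockdale~\cite{OSS} the idea of combining partial balayage with an $L^2$ identity in order to estimate singular integrals. Laminates with a continuum of layers were studied by deBotton and Hariton~\cite{dBH} and by Idiart~\cite{Idiart07,Idiart08}, who computed their nonlinear response and argued in favor of their extremality for an incompressible material under pressure.

\subsection{Relation to Michell trusses and to earlier bounds}

The Cauchy--Schwarz inequality gives
\begin{equation}\label{lin}
\min_\Sigma\int_{1-\theta}^1Y_\Sigma\dd s=q(\tau)+\frac{1-\theta}{\theta}\rc(\tau)^2 .
\end{equation}
So for linear $G$ we recover the optimal bound of Allaire and Kohn~\cite{AK}. For general $G$, Jensen's inequality yields
\begin{equation}\label{var}
J(\theta,\tau)\ge\theta\,G\Bigl(\frac{q(\tau)}\theta+\frac{1-\theta}{\theta^2}\rc(\tau)^2\Bigr).
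\end{equation}
The right-hand side is the bound that the linear comparison method~\cite{TW,PC,PCS} produces from \eqref{lin}. If $G$ is finite and strictly convex, then \eqref{var} is strict for every nonsingular $\tau$, see Remark~\ref{rem:strict}.

Combining \eqref{lin} with H\"older's inequality, and testing with the affine path, we also get
\[
\sqrt{1-\theta}\;\rc(\tau)\le\theta^{1-1/p}N_p(\theta,\tau)\le(1+\theta)\rc(\tau).
\]
Hence the integrand of the vanishing-mass theory is the leading term of $N_p$ as $\theta\downarrow0$. Appendix~\ref{ax} gives a closed formula for the least weight of a von Mises sheet in plane stress, which extends Michell's $|\tau_1|+|\tau_2|$ to finite density.

Our results leave the following questions open:
\begin{itemize}
\item \emph{Anisotropy and negative Poisson ratio for $n\ge3$.} Proposition~\ref{prop:bessel} holds for all isotropic tensors, but Lemma~\ref{lem:weight} uses $\lambda\ge0$.
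\item \emph{Other convex energies.} The method needs $j^*$ to be a convex function of $q$. It does not cover $p<2$ or Tresca's criterion.
\end{itemize}

\section{Preliminaries}

\subsection{Notation}

We write $Q:=(-\frac12,\frac12)^n$, $Q_\e:=(1-\e)Q$, and $\Lambda:=\{\xi\in\Ms:\det\xi=0\}$. The scalar product associated with $q$ is $\langle\cdot,\cdot\rangle$, the symmetric tensor product is $\odot$, and $e(u)$ is the symmetrized gradient. For a path $\Sigma$ we set
\[
U_\Sigma(s):=\int_{s_0}^sY_\Sigma\dd r=s\,q(\Sigma(s))+\int_{s_0}^sr^2\rc(\Sigma')^2\dd r .
\]
For fixed $s$, this is a convex and weakly lower semicontinuous function of $\Sigma$. Since $|\cdot|_q\le\rc$, expanding \eqref{Y} gives
\begin{equation}\label{Ybd}
|\Sigma+s\Sigma'|_q\le Y_\Sigma^{1/2}\le|\Sigma|_q+s\rc(\Sigma').
\end{equation}
As $\tau=\int_{s_0}^1(\Sigma+s\Sigma')\dd s$, Jensen's inequality implies $j^*(\tau)\le J(\theta,\tau)$ and $|\tau|_q\le N_p(\theta,\tau)$.

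Note that $N_p^p=J$ for $G(y)=y^{p/2}$. The case $p=\infty$ is handled with the laws $G_K$ that equal $0$ on $[0,K^2]$ and $+\infty$ elsewhere.

\subsection{Convex analysis}

For $t\in\Ms$ let
\[
R(t):=\max_{\xi\in\Lambda}\{2\langle t,\xi\rangle-q(\xi)\}=q(t)-\dist_q(t,\Lambda)^2 .
\]
Since $\Lambda$ is a cone, $R(t)=\max\{\langle t,\xi\rangle^2:\xi\in\Lambda,\ q(\xi)\le1\}$. So $\sqrt R$ is the norm dual to $\rc$, and
\begin{equation}\label{dual}
\rc(v)^2=\sup_t\{2\langle t,v\rangle-R(t)\}.
\end{equation}

\begin{lem}\label{lem:iso}
Let $\C\xi=\xi+\lambda(\tr\xi)\Id$ with $\lambda>-1/n$, and set $c:=1+\lambda$. Then
\begin{equation}\label{ac}
\C(a\odot\nu):(a\odot\nu)\le c|a|^2|\nu|^2,\qquad a,\nu\in\R^n,
\end{equation}
and $R(t)=q(t)-c^{-1}\min_it_i^2$, where $t_i$ are the eigenvalues of $t$. If $t$ is diagonal, its nearest singular diagonal matrices are
\[
t-c^{-1}t_i\,\C(e_i\otimes e_i)\qquad\text{with }|t_i|\text{ minimal},
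\]
and these are nearest points in all of $\Lambda$.
\end{lem}

\begin{proof}
The left-hand side of \eqref{ac} equals $\frac12|a|^2|\nu|^2+(\frac12+\lambda)(a\cdot\nu)^2$, and $\frac12+\lambda>0$. For $|\nu|=1$, the $q$-orthogonal complement of $\{\xi:\xi\nu=0\}$ is $\{\C(a\odot\nu):a\in\R^n\}$. The squared distance from $t$ to the first space is therefore
\[
\max_a\{2t\nu\cdot a-\C(a\odot\nu):(a\odot\nu)\}\ge c^{-1}|t\nu|^2\ge c^{-1}\min_it_i^2 .
\]
If $t$ is diagonal, then $t-c^{-1}t_i\C(e_i\otimes e_i)$ is the projection of $t$ onto the diagonal matrices with vanishing $i$-th entry, and its squared distance from $t$ is $t_i^2/c$. The claims follow by isotropy.
\end{proof}

In the plane we use the coordinates
\[
x_0:=\tfrac12(\xi_{11}+\xi_{22}),\qquad x_1:=\tfrac12(\xi_{11}-\xi_{22}),\qquad x_2:=\xi_{12},
\]
in which $\det\xi=x_0^2-x_1^2-x_2^2$. For $L\in\mathrm{SL}(2)$, the substitution $\tilde\sigma(Lx)=L\sigma(x)L^T$ preserves volumes, singular matrices and the equation $\dive\sigma=0$. The first part of the next lemma is a version of Olver's normal form~\cite{Olver}.

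\begin{lem}\label{lem:plane}
Let $n=2$. After such a substitution, $q=a_0x_0^2+a_1x_1^2+a_2x_2^2$ with $a_0>0$ and $0<a_1\le a_2$. Then
\begin{equation}\label{rho2}
(\rc)^2=(a_0+a_1)\max\{x_0^2,\,x_1^2+x_2^2\}+(a_2-a_1)x_2^2 .
\end{equation}
\end{lem}

\begin{proof}
The forms $q>0$ and $\det$ can be diagonalized simultaneously. The maps $\xi\mapsto L\xi L^T$ form the identity component of the Lorentz group of $\det$. After ordering the diagonalizing basis, normalizing it and changing signs, it is thus the image of the standard basis under such a map.

The right-hand side of \eqref{rho2} is the square of a norm that agrees with $|\cdot|_q$ on $\Lambda$, so it is at most $(\rc)^2$. Conversely, every matrix lies on a segment with endpoints in $\Lambda$ along which this norm is constant: vary $x_0$ if $\det\le0$, and vary $x_1$ if $\det>0$.
\end{proof}

In Sections~\ref{sc:lower} and~\ref{sc:lam} we take $q$ in this normal form when $n=2$. This changes only the lattice of $\T$.

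\subsection{Laminates}

For $X\in\Ms$ and $y\ge0$ let
\[
K(X,y):=\conv\{\xi\in\Lambda:\ q(X+\xi)\le y\}.
\]
A layer with stress $X+\xi$ can be put next to a medium with mean stress $X$ precisely when $\xi\in\Lambda$. This motivates the following notion.

\begin{defn}
A \emph{laminate} is a pair $(\Sigma,Y)$, where $\Sigma$ is a path and $0\le Y\in L^1(s_0,1)$, such that $s\Sigma'(s)\in K(\Sigma(s),Y(s))$ for a.e.\ $s$. It is \emph{ordered} if $Y$ is nonincreasing.
\end{defn}

\begin{lem}\label{lem:closed}
\begin{enumerate}[(i)]
\item Every laminate satisfies $Y_\Sigma\le Y$.
\item Let $(\Sigma_k,Y_k)$ be laminates on $(s_0^k,1)$ with $s_0^k\to s_0\in(0,1)$ and $\sup_k\int Y_k<\infty$. Assume that $Y_k\to Y$ a.e.\ in $(s_0,1)$. Then a subsequence of the $\Sigma_k$, extended by zero to the left, converges uniformly to a path $\Sigma$, and $(\Sigma,Y)$ is a laminate. For ordered laminates, the convergence of $Y_k$ always holds along a subsequence.
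\end{enumerate}
\end{lem}

\begin{proof}
If $s\Sigma'=\sum\mu_i\xi_i$ is a convex combination as in the definition, then $\rc(s\Sigma')^2\le\sum\mu_iq(\xi_i)$. Hence $Y_\Sigma\le\sum\mu_iq(\Sigma+\xi_i)\le Y$.

By (i), the $\Sigma_k$ in (ii) are bounded in $H^1$, so a subsequence converges weakly and uniformly. For a.e.\ $s$, compactness shows that the distance of $s\Sigma_k'(s)$ from the compact convex set $K(\Sigma(s),Y(s))$ tends to zero. Mazur's lemma then gives the inclusion in the limit. The last claim is Helly's theorem.
\end{proof}

\subsection{Cutting off divergence-free fields}

We use Bogovski\u\i's operator~\cite[Section~III.3]{Galdi}. On a bounded Lipschitz domain $D$, for $1<r<\infty$ and $l\in\{0,1\}$, it is a bounded linear right inverse of the divergence from $\{g\in W_0^{l,r}(D):\int g=0\}$ to $W_0^{l+1,r}(D;\R^n)$.

\begin{lem}\label{lem:cut}
Let $0<\e<1$, $1<r<\infty$ and $D:=Q\setminus\overline{Q_\e}$. Let $\zeta\in C_c^\infty(Q;[0,1])$ equal $1$ on $Q_\e$. There is a bounded linear map $\K$ from the divergence-free fields in $L^r(Q;\Ms)$ to $W_0^{1,r}(D;\Ms)$ such that $\zeta\varphi+\K\varphi$, extended by zero, is divergence-free in $\R^n$. In particular, $\K$ is compact into $L^r$, and into $L^\infty$ if $r>n$.
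\end{lem}

\begin{proof}
Testing $\dive\varphi=0$ with $\zeta$ times a rigid motion shows that $g:=-\varphi\nabla\zeta$ is orthogonal to rigid motions. Solve $\dive A=g$ with $A\in W_0^{1,r}(D;\R^{n\times n})$. Then $A-A^T$ has mean zero, so we can solve $\sum_k\partial_kB_{ijk}=A_{ij}-A_{ji}$ in $W^{2,r}_0(D)$ with $B_{ijk}=-B_{jik}$. Set
\[
(\K\varphi)_{ij}:=A_{ij}-\tfrac12\sum_k\partial_k(B_{ijk}+B_{kij}+B_{kji}).
\]
This field is symmetric. The bracket is skew in $(j,k)$, so $\dive\K\varphi=g$.
\end{proof}

\section{Enlargement of the void and lower bound}\label{sc:lower}

We start with the partial balayage of the void.

\begin{lem}\label{lem:bal}
Let $E\subset\T$ be measurable with $|E|=s_0\in(0,1)$. There are sets $E_s$ and functions $v_s\in H^2(\T)$, for $s_0\le s\le1$, such that the $E_s$ increase with $s$ up to null sets, $E_{s_0}=E$, $|E_s|=s$, and
\[
\Delta v_s=\frac{\chi_{E_s}}s-\frac{\chi_E}{s_0},\qquad D^2v_s=0\quad\text{a.e.\ outside }E_s .
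\]
\end{lem}

\begin{proof}
Take $v_{s_0}:=0$ and $E_1:=\T$, and let $v_1$ solve the Poisson equation. For $s_0<s<1$ put $g_s:=1/s-\chi_E/s_0$. Since $\int g_s>0$, the functional
\[
I_s(v):=\int_\T\tfrac12|\nabla v|^2+g_sv\dd x
\]
is coercive on $\{v\in H^1(\T):v\ge0\}$. Let $v_s$ be a minimizer. By the interior regularity theory for the obstacle problem with bounded right-hand side~\cite[Chapter~IV]{KiSt}, $v_s\in W^{2,r}$ for all $r<\infty$. Moreover, $\Delta v_s\le g_s$, with equality on $E_s:=\{v_s>0\}$.

Almost everywhere on $\{v_s=0\}$ we have $D^2v_s=0$, and hence $g_s\ge0$. As $g_s<0$ on $E$, this gives $E\subset E_s$ and the formula for $\Delta v_s$. Integrating that formula yields $|E_s|=s$. Finally, for $r<s$,
\[
I_r(v_r\wedge v_s)+I_s(v_r\vee v_s)=I_r(v_r)+I_s(v_s)-\Bigl(\frac1r-\frac1s\Bigr)\int(v_r-v_s)_+ .
\]
Minimality forces $v_r\le v_s$, so $E_r\subset E_s$.
\end{proof}

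The next estimate takes the place of the Hashin--Shtrikman bound. For $s=1$ it implies that bound. What matters is that it holds for all $s$ with the same path.

\begin{prop}\label{prop:bessel}
Let $n=2$, or let $\C$ be isotropic. Let $\sigma\in L^2(\T;\Ms)$ be divergence-free and vanish on $E$. Then $\Sigma(s):=\frac1s\int_{E_s}\sigma$ is a path to $\int_\T\sigma$, and
\[
U_\Sigma(s)\le\int_{E_s\setminus E}q(\sigma)\dd x,\qquad s_0\le s\le1 .
\]
\end{prop}

\begin{proof}
Fix $s$ and a partition $s_0=r_0<\dots<r_N=s$. Set
\[
\psi_k:=v_{r_k}-v_{r_{k-1}},\qquad d_k:=\Delta\psi_k=\frac{\chi_{E_{r_k}}}{r_k}-\frac{\chi_{E_{r_{k-1}}}}{r_{k-1}},
\]
and
\[
h_k:=\int d_k^2=\frac1{r_{k-1}}-\frac1{r_k},\qquad \delta_k:=\int\sigma d_k=\Sigma(r_k)-\Sigma(r_{k-1}).
\]
We claim that
\begin{equation}\label{disc}
\int_{E_s}q(\sigma-\Sigma(s))\dd x\ge\sum_k\frac{\rc(\delta_k)^2}{h_k}.
\end{equation}

\emph{Step~1: Orthogonality.} The field $D^2\psi_k$ has mean zero and vanishes outside $E_{r_k}$. For $l>k$ the function $d_l$ is constant on $E_{r_k}$, so $\int d_lD^2\psi_k=0$. Integration by parts shows that
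\[
\int d_lD^2\psi_k=\int D^2\psi_k\,D^2\psi_l=\int d_kD^2\psi_l ,
\]
with a matrix product in the middle. Thus all three integrals vanish for $k\ne l$. For $k=l$ they equal $h_kA_k$, where $A_k$ is positive semidefinite with $\tr A_k=1$. Taking traces, we see that the $d_k$ are mutually orthogonal.

\emph{Step~2: Isotropic tensors.} We may assume that $\C$ is as in Lemma~\ref{lem:iso}. Given $t_1,\dots,t_N\in\Ms$, define
\[
u:=\frac1c\sum_kt_k\nabla\psi_k,\qquad z:=\sum_kd_k\,\C^{-1}t_k-e(u).
\]
Then $z$ has mean zero and vanishes outside $E_s$. Since $\dive\sigma=0$,
\[
\int_{E_s}(\sigma-\Sigma(s)):z=\sum_k\langle t_k,\delta_k\rangle .
\]
By \eqref{ac} and Plancherel's identity, $\int\C e(u):e(u)\le c\int|\nabla u|^2$. Step~1 gives
\[
c\int|\nabla u|^2=\frac1c\sum_kh_k\tr(t_k^2A_k)=\sum_l\int d_l\,t_l:e(u).
\]
Expanding the square and using Lemma~\ref{lem:iso}, we obtain
\[
\int\C z:z\le\sum_kh_k\Bigl(q(t_k)-\frac1c\tr(t_k^2A_k)\Bigr)\le\sum_kh_kR(t_k).
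\]
The pointwise inequality $q(X)\ge2X:z-\C z:z$ now yields
\[
\int_{E_s}q(\sigma-\Sigma(s))\ge\sum_k\bigl(2\langle t_k,\delta_k\rangle-h_kR(t_k)\bigr).
\]
Maximizing over the $t_k$ and using \eqref{dual} proves \eqref{disc}.

\emph{Step~3: Anisotropic tensors in the plane.} Write $q=q_0+(a_2-a_1)x_2^2$, where $q_0:=a_0x_0^2+a_1(x_1^2+x_2^2)$ is isotropic. By \eqref{rho2}, the Michell integrand $\rc_0$ of $q_0$ satisfies $(\rc)^2=(\rc_0)^2+(a_2-a_1)x_2^2$. Step~2 applies to $q_0$. Bessel's inequality for the orthogonal system $(d_k)$ in $L^2(E_s)$ gives
\[
\int_{E_s}x_2(\sigma-\Sigma(s))^2\ge\sum_k\frac{x_2(\delta_k)^2}{h_k}.
\]
Adding $a_2-a_1$ times this to the estimate for $q_0$ proves \eqref{disc}.

\emph{Step~4: Conclusion.} In the variable $1/r$, the numbers $h_k$ are the lengths of the intervals of the partition. So \eqref{disc} for $s=1$ and F.~Riesz's characterization of $H^1$ show that $\Sigma\in H^1$. Along partitions of vanishing mesh, the right-hand side of \eqref{disc} converges to $\int_{s_0}^sr^2\rc(\Sigma')^2\dd r$. The left-hand side equals $\int_{E_s\setminus E}q(\sigma)-s\,q(\Sigma(s))$.
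\end{proof}

\section{Comparison with laminates}\label{sc:lam}

Fix $\theta\in(0,1)$ and $\tau\in\Ms$. We work in a subspace $V\subset\Ms$ chosen as follows.

If $n=2$ and $a_1<a_2$, let $V$ be the whole space. In all other cases $q$ is isotropic. We then normalize it as in Lemma~\ref{lem:iso}, choose axes in which $\tau$ is diagonal, and let $V$ be the space of diagonal matrices. Taking the diagonal part is an average over coordinate reflections, so it does not increase $q$, $\rc$ or $R$. Therefore it does not increase $U_\Sigma$, and for $v\in V$ the supremum in \eqref{dual} may be restricted to $V$.

For $t\in V$ let $\Pp(t)$ be the set of $q$-nearest points to $t$ in $\Lambda\cap V$. By Lemma~\ref{lem:iso}, these points attain the maximum defining $R(t)$. Hence the subdifferential of $R|_V$ with respect to $\langle\cdot,\cdot\rangle$ is $2\conv\Pp(t)$. Also $\langle t,\xi\rangle=q(\xi)=R(t)$ for $\xi\in\Pp(t)$, and so
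\begin{equation}\label{face}
\rc(v)^2=R(t)\qquad\text{for }v\in\conv\Pp(t).
\end{equation}

We cover $V$ by finitely many closed cones, called \emph{sectors}, on each of which there is a continuous selection $\pi(t)\in\Pp(t)$. In the isotropic case the sectors are $\{t:|t_i|\le|t_j|\text{ for all }j\}$ for $i=1,\dots,n$, and Lemma~\ref{lem:iso} provides a linear selection.

If $n=2$ and $a_1<a_2$, the sectors are the closed octants in the coordinates $(x_0,x_1,x_2)$. Let $t$ have coordinates $t_j\ge0$, say. Since $\Lambda$ is invariant under sign changes of the coordinates, $\Pp(t)$ meets the same octant. Its points in that octant have coordinates $\sqrt{y_j}$, where $y$ maximizes the concave function
\[
\sum_ja_j\bigl(2t_j\sqrt{y_j}-y_j\bigr)\qquad\text{on }\{y\ge0:\ y_0=y_1+y_2\}.
\]
Strict concavity determines $y_j$ whenever $t_j>0$. The remaining $y_j$ are determined by the constraint and by minimizing $\sum a_jy_j$; for $t_1=t_2=0$ this uses $a_1<a_2$. So there is exactly one such point $\pi(t)$, and it depends continuously on $t$ by compactness.

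\begin{lem}\label{lem:weight}
Let $w\in C^1([s_0,1])$ satisfy $w>0$ and $w'<0$, and put $\kappa:=-sw'$. There is a unique minimizer $\Sigma$ of $\int wY_\Sigma$ among $V$-valued paths to $\tau$. Moreover, there is $t\in C^1([s_0,1];V)$ such that:
\begin{enumerate}[(i)]
\item $(wt)'=\kappa\Sigma$, and $s^2\Sigma'\in\conv\Pp(t)$ a.e.;
\item for a.e.\ $s$, we have $Y_\Sigma=q(\Sigma+\xi/s)$ for all $\xi\in\Pp(t)$; in particular, $(\Sigma,Y_\Sigma)$ is a laminate;
\item $t([s_0,1])$ is contained in a single sector.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step~1: The Euler--Lagrange equation.} Integration by parts gives
\[
\int wY_\Sigma=w(1)q(\tau)+\int\bigl(ws^2\rc(\Sigma')^2+\kappa\,q(\Sigma)\bigr)\dd s .
\]
This functional is strictly convex, continuous and coercive on paths, so it has a unique minimizer. The subdifferential sum rule gives $t\in L^2((s_0,1);V)$ with $2t\in\partial(\rc)^2(s^2\Sigma')$ and $(wt)'=\kappa\Sigma$. By \eqref{dual}, this is (i). We write $T:=wt\in C^1$.

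\emph{Step~2: Proof of (ii).} Let $s$ be an interior point at which the Lipschitz function $R\circ T$ is differentiable, and let $\xi\in\Pp(T(s))$. The function $r\mapsto R(T(r))-2\langle T(r),\xi\rangle$ is minimal at $r=s$, so
\[
(R\circ T)'(s)=2\kappa(s)\langle\Sigma(s),\xi\rangle .
\]
Since $\kappa>0$ and $\Pp(T)=w\Pp(t)$, the number $\langle\Sigma,\xi\rangle$ is the same for all $\xi\in\Pp(t)$. By (i) it equals $\langle\Sigma,s^2\Sigma'\rangle$. By \eqref{face}, we also have $q(\xi)=R(t)=\rc(s^2\Sigma')^2$. Expanding $q(\Sigma+\xi/s)$ gives $Y_\Sigma$.

\emph{Step~3: Proof of (iii) for $n=2$.} Let a dot denote the derivative with respect to $\int_{s_0}^s\kappa$, and set $\gamma:=1/(\kappa ws^2)$. Then (i) becomes
\begin{equation}\label{ode}
\ddot T\in\gamma\conv\Pp(T),\qquad \dot T=\Sigma=0\ \text{ at the initial time}.
\end{equation}
In particular, $T\in W^{2,\infty}$. The convex function $R$ is even in each coordinate $x_j$, so $x_j(T)\,x_j(\ddot T)\ge0$. Hence $x_j(T)^2$ is convex with zero initial slope, and therefore nondecreasing. No coordinate of $T$ can change sign, which proves (iii) if $a_1<a_2$. If $a_1=a_2$, the diagonal entries of $T$ are $x_0(T)\pm x_1(T)$, so the same entry has the smaller modulus at all times.

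\emph{Step~4: Proof of (iii) for $n\ge3$.} Let $T_j$ be the diagonal entries of $T$ and let $\beta:=\min_j|T_j|$. Call $i$ \emph{active} at a given time if $|T_i|=\beta$. By \eqref{ode} and Lemma~\ref{lem:iso}, at a.e.\ time there are weights $\mu_i\ge0$ of sum one, supported on the active indices, with
\[
\ddot T_j=\gamma\Bigl[T_j-\frac1c\Bigl(\mu_jT_j+\lambda\sum_i\mu_iT_i\Bigr)\Bigr].
\]
As $\lambda\ge0$, the subtracted term has modulus at most $\beta\le|T_j|$. Thus $|\ddot T_j|\le2\gamma|T_j|$ and $T_j\ddot T_j\ge0$. If some $T_j$ vanishes initially, then it vanishes identically by Gronwall's lemma, and we are done. Otherwise each $T_j^2$ is nondecreasing as in Step~3, and $T_j$ has a constant sign $o_j\in\{\pm1\}$. With $u_j:=o_jT_j$ and $\bar o:=\sum_i\mu_io_i$, we get
\[
\ddot u_j=\gamma\Bigl[u_j-\frac\beta c(\mu_j+\lambda o_j\bar o)\Bigr].
\]
At a.e.\ time, $\ddot u_i$ is the same for all active $i$, because the second derivatives of two $W^{2,\infty}$ functions agree a.e.\ on the set where the functions agree. Some active $i$ satisfies $o_i\bar o=|\bar o|$. For this $i$ and every inactive $j$,
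\[
\ddot u_j-\ddot u_i=\gamma\Bigl[u_j-\beta+\frac\beta c\bigl(\mu_i+\lambda|\bar o|-\lambda o_j\bar o\bigr)\Bigr]\ge0 .
\]
Consequently, at a.e.\ time, $\ddot u_j\ge\ddot u_i$ for every active $i$ and every $j$.

The function $u_j-\beta=\max_i(u_j-u_i)$ is semiconvex, so the singular part of its second derivative is nonnegative. We have just shown that the absolutely continuous part is nonnegative as well. So $u_j-\beta$ is convex with zero initial slope, hence nondecreasing. An index that is active at the final time is therefore active at all times.
\end{proof}

We can now replace any path by an ordered laminate.

\begin{prop}\label{prop:compare}
Let $M\colon[s_0,1]\to[0,\infty)$ be continuous and concave. Suppose that some path $\Sigma^0$ to $\tau$ satisfies $U_{\Sigma^0}\le M$. Then there is an ordered laminate $(\Sigma,Y)$ with $\Sigma(1)=\tau$ and
\[
\int_{s_0}^sY\dd r\le M(s),\qquad s_0\le s\le1 .
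\]
\end{prop}

\begin{proof}
We may assume that $\Sigma^0$ takes values in $V$. By Lemma~\ref{lem:closed}(ii) and Fatou's lemma, it suffices to prove the claim with $M+\delta M(1)$ on the right, for each fixed $\delta\in(0,1)$.

\emph{Step~1: Penalization.} For $k\in\mathbb N$, let $\Sigma_k$ minimize
\[
F_k(\Sigma):=\delta U_\Sigma(1)+\frac1k\log\int_{s_0}^1\exp\bigl(k(U_\Sigma-M)\bigr)\dd s
\]
among $V$-valued paths to $\tau$. The Direct Method applies, and
\begin{equation}\label{Fk}
F_k(\Sigma_k)\le F_k(\Sigma^0)\le\delta M(1).
\end{equation}
Write $U_k:=U_{\Sigma_k}$ and $Y_k:=Y_{\Sigma_k}$. Let $g_k$ be the probability density on $(s_0,1)$ that is proportional to $\exp(k(U_k-M))$, and set
\[
w_k(s):=\delta+\int_s^1g_k\dd r .
\]
Then $w_k\in C^1$, $w_k'<0$ and $\delta\le w_k\le2$. For any other $V$-valued path $\Sigma$ to $\tau$, convexity gives
\[
U_{\Sigma_k+\e(\Sigma-\Sigma_k)}\le U_k+\e(U_\Sigma-U_k),\qquad 0<\e<1 .
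\]
The functional $F_k$ is increasing in $U$. Differentiating at $\e=0$, we thus find
\[
0\le\delta(U_\Sigma-U_k)(1)+\int g_k(U_\Sigma-U_k)=\int w_k(Y_\Sigma-Y_k).
\]
So $\Sigma_k$ is the minimizer of Lemma~\ref{lem:weight} for the weight $w_k$. Let $t_k$ be the associated function and $T_k:=w_kt_k$.

\emph{Step~2: The limit $k\to\infty$.} Comparison with $\Sigma^0$ shows that $\delta U_k(1)\le2M(1)$. Hence $\Sigma_k$ is bounded in $H^1$ and, by \eqref{face}, $t_k$ is bounded in $L^2$. Since $T_k'=sg_k\Sigma_k$, the $T_k$ have bounded total variation, and so they are uniformly bounded.

Pass to a subsequence along which $\Sigma_k\to\Sigma$ uniformly, $w_k\to w$ and $T_k\to T$ pointwise, and all $t_k$ take values in the same sector. Let $t:=T/w$. Lemma~\ref{lem:weight}(ii) and the continuity of $\pi$ give
\[
Y_k=q\bigl(\Sigma_k+\pi(t_k)/s\bigr)\ \longrightarrow\ Y:=q\bigl(\Sigma+\pi(t)/s\bigr)
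\]
a.e.\ and boundedly. By Lemma~\ref{lem:closed}, $(\Sigma,Y)$ is a laminate. Also $U_k\to U:=\int_{s_0}^{s}Y$ uniformly. The logarithmic term in $F_k(\Sigma_k)$ therefore tends to $b:=\max(U-M)$, and \eqref{Fk} yields $b\le\delta M(1)$.

\emph{Step~3: The laminate is ordered.} On the open set $O:=\{s\in(s_0,1):U(s)<M(s)+b\}$ we have $g_k\to0$ locally uniformly. So $w$, $T$ and $\pi(t)$ are constant on each component of $O$. On such a component, $Z:=\Sigma+\pi(t)/s$ satisfies
\[
sZ'=(\Sigma+s\Sigma')-Z .
\]
By \eqref{Ybd} and Lemma~\ref{lem:closed}(i), $q(\Sigma+s\Sigma')\le Y=q(Z)$. Hence $\langle Z,Z'\rangle\le0$, so $Y$ is nonincreasing and $U$ is concave on each component of $O$.

If $U$ were not concave on $[s_0,1]$, it would lie strictly below one of its chords on the whole open interval spanned by that chord. The chord lies below the concave function $M+b$. So this interval would be contained in $O$, a contradiction. Thus $U$ is concave, and $Y$ is nonincreasing up to a null set.
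\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}(i)]
Let $E$ be a set of measure $s_0$ on which $\sigma$ vanishes. Let $y^*$ be the nonincreasing function on $(s_0,1)$ that is equimeasurable with $q(\sigma)$ on $\T\setminus E$, and set $M(s):=\int_{s_0}^sy^*$. Since $|E_s\setminus E|=s-s_0$, Proposition~\ref{prop:bessel} gives a path with $U_\Sigma\le M$. Let $(\Sigma,Y)$ now be the ordered laminate of Proposition~\ref{prop:compare}. For every $a\ge0$,
\[
\int(Y-a)_+=\max_s\int_{s_0}^s(Y-a)\le\max_s\int_{s_0}^s(y^*-a)=\int(y^*-a)_+ .
\]
Every material law is an increasing limit of nonnegative combinations of the functions $(\,\cdot-a)_+$. Therefore
\[
\int G(Y_\Sigma)\le\int G(Y)\le\int G(y^*)=\int_\T G(q(\sigma)).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lsc}
If $J(\theta,\tau)$ is finite, it is the minimum of $\int G(Y)$ over ordered laminates with $\Sigma(1)=\tau$. The infimum defining $N_p$ is attained, and $J$ and $N_p$ are lower semicontinuous on $(0,1)\times\Ms$.
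\end{cor}

\begin{proof}
Given any path $\Sigma^0$, repeat the preceding proof with $y^*$ the nonincreasing rearrangement of $Y_{\Sigma^0}$. This gives an ordered laminate with $\int G(Y)\le\int G(Y_{\Sigma^0})$ for all $G$. Together with Lemma~\ref{lem:closed}(i), it shows that $J$ is the infimum over ordered laminates. Using the laws $G_K$, the same holds for $N_\infty$. A material law grows at least linearly at infinity, so Lemma~\ref{lem:closed}(ii) and Fatou's lemma give attainment and lower semicontinuity.
\end{proof}

\begin{rem}\label{rem:strict}
Let $G$ be finite and strictly convex, and suppose that equality holds in \eqref{var}. An optimal path then has constant intensity and attains the minimum in \eqref{lin}. The second property forces $s^2\rc(\Sigma')=s_0\rc(\tau)/\theta$. Letting $s\downarrow s_0$, we find that the constant intensity is $\rc(\tau)^2/\theta^2$. Then \eqref{lin} reduces to $\rc(\tau)^2=q(\tau)$. By the strict convexity of $q$, this means that $\tau$ is singular.
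\end{rem}

\section{From laminates to porous media}\label{sc:real}

We need the usual lamination step in a form that reproduces both values exactly.

\begin{lem}\label{lem:split}
Let $X=\mu A+(1-\mu)B$ with $0<\mu<1$ and $A-B\in\Lambda$. Let $O$ be a bounded open set and $\eta>0$. There is a bounded divergence-free symmetric field $\varphi$ with compact support in $O$ such that $X+\varphi$ stays within distance $\eta$ of the segment $[A,B]$. Moreover, $X+\varphi$ equals $A$ and $B$ on open sets whose measures are within $\eta$ of $\mu|O|$ and $(1-\mu)|O|$, respectively.
\end{lem}

\begin{proof}
Choose axes such that $A-B=\diag(0,b_2,\dots,b_n)$. Let $H\in W^{2,\infty}(\R)$ be $1$-periodic with $H''=1-\mu$ on $(0,\mu)$ and $H''=-\mu$ on $(\mu,1)$. Let $\zeta\in C_c^\infty(O;[0,1])$ equal $1$ on an open set of almost full measure. With $\psi:=k^{-2}\zeta H(kx\cdot e_1)$, set
\[
\varphi:=\sum_{j\ge2}b_j\bigl(\partial_{11}\psi\,e_j\otimes e_j+\partial_{jj}\psi\,e_1\otimes e_1-2\partial_{1j}\psi\,e_1\odot e_j\bigr).
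\]
Then $\dive\varphi=0$ and $\varphi=\zeta H''(kx\cdot e_1)(A-B)+O(1/k)$ uniformly, with no error in the interior of $\{\zeta=1\}$. Take $k$ large.
\end{proof}

To treat laws that take the value $+\infty$, we use the convex functions
\[
j_\delta^*(X):=G\bigl((|X|_q-\delta)_+^2\bigr),\qquad\delta>0 .
\]

\begin{lem}\label{lem:real}
Let $0<\theta<1$, $J(\theta,\tau)<\infty$ and $\delta>0$. There is $\sigma\in L^\infty(Q;\Ms)$ such that:
\begin{enumerate}[(a)]
\item $\sigma-\tau$, extended by zero, is divergence-free in $\R^n$;
\item $\sigma$ vanishes on an open set of measure greater than $1-\theta-\delta$, and is locally constant on an open set of measure greater than $1-\delta$;
\item $\int_Qj_\delta^*(\sigma)\le J(\theta,\tau)+\delta$.
\end{enumerate}
Likewise, if $0\le\theta\le1$ and $N_p(\theta,\tau)<\infty$, there is $\sigma$ satisfying (a), (b) and $\|\sigma\|_p\le N_p(\theta,\tau)+\delta$.
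\end{lem}

\begin{proof}
\emph{Step~1: Finitely many layers.} Let $(\Sigma,Y)$ be an optimal ordered laminate. Let $h:=\theta/N$ and $s_k:=s_0+kh$. For $1\le k<N$, let $y_k$ be the mean of $Y$ over $(s_{k-1},s_k)$. Then $Y\le y_k$ on $I_k:=(s_k,s_{k+1})$, and by Jensen's inequality
\begin{equation}\label{riem}
\sum_khG(y_k)\le J(\theta,\tau).
\end{equation}
Let $\eta_h\to0$ bound the oscillation of $\Sigma$, in the norm $|\cdot|_q$, on intervals of length $h$. On $I_k$, the matrix $s\Sigma'$ lies in the convex hull of the compact set
\[
\Lambda_k:=\{\xi\in\Lambda:\ |\Sigma(s_k)+\xi|_q\le\sqrt{y_k}+\eta_h\}.
\]
So does its mean with respect to $\mathrm ds/s$. By Carath\'eodory's theorem there is a step function $\hat\xi$ on $(s_1,1)$, with values in $\Lambda_k$ on $I_k$, such that $\int_{I_k}\hat\xi\dd s/s=\Sigma(s_{k+1})-\Sigma(s_k)$.

Put $\hat\Sigma(s):=\int_{s_1}^s\hat\xi\dd r/r$, so that $\hat\Sigma(s_k)=\Sigma(s_k)-\Sigma(s_1)$. Since $hy_k\le\int Y$, the oscillation of $\hat\Sigma$ on $I_k$ is $O(\sqrt h)$, uniformly in $k$. Hence $\hat\Sigma(1)\to\tau$ as $h\to0$, and for small $h$
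\begin{equation}\label{layer}
|(s\hat\Sigma)'|_q=|\hat\Sigma+\hat\xi|_q\le\sqrt{y_k}+\delta/2\qquad\text{on }I_k .
\end{equation}
Let $s_1=r_0<\dots<r_L=1$ refine the partition $(s_k)$ so that $\hat\xi$ is constant on each $(r_{l-1},r_l)$. Let $X_l:=\hat\Sigma(r_l)$, and let $Z_l$ be the mean of $(s\hat\Sigma)'$ over $(r_{l-1},r_l)$. Then
\[
r_lX_l=r_{l-1}X_{l-1}+(r_l-r_{l-1})Z_l,\qquad Z_l-X_{l-1}\in\Lambda,\qquad X_0=0 .
\]
By \eqref{riem} and \eqref{layer}, $\sum_l(r_l-r_{l-1})j^*_{\delta/2}(Z_l)\le J(\theta,\tau)$.

\emph{Step~2: The field.} Choose $\e$ with $|Q\setminus Q_\e|<\delta/2$. Lemma~\ref{lem:cut} with $r>n$, applied to the constant $\hat\Sigma(1)-\tau$, gives a field satisfying (a) that equals $X_L$ on $Q_\e$. For small $h$, this field is uniformly within $\delta$ of $\tau$. Fix such an $h$.

In $Q_\e$, use Lemma~\ref{lem:split} to split $X_L$ into $Z_L$ and $X_{L-1}$. In the open set where the value is $X_{L-1}$, split again, and continue down to $X_0=0$. Up to errors in volume that are as small as we wish, the resulting field $\sigma$ takes the value $0$ on the fraction $s_1$ of $Q_\e$, and the value $Z_l$ on the fraction $r_l-r_{l-1}$. On the small remaining part of $Q_\e$, it stays within $\delta/2$ of $\conv\{0,Z_1,\dots,Z_L\}$, where $j^*_{\delta/2}$ is bounded. On $Q\setminus Q_\e$ we have $j_\delta^*(\sigma)\le j^*(\tau)\le J(\theta,\tau)$. This proves (a)--(c).

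The last assertion is trivial for $\theta\in\{0,1\}$. Otherwise it follows, after decreasing $\delta$, by taking $G(y)=y^{p/2}$, or $G=G_K$ with $K>N_\infty(\theta,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}(ii)]
Let $\sigma$ be given by Lemma~\ref{lem:real} with $\delta=k^{-2}$. By (a), its periodic extension is divergence-free and has mean $\tau$. Set $\sigma_k:=(1-1/k)\sigma$. By the convexity of $r\mapsto G(r^2)$,
\[
j^*(\sigma_k)\le j^*_\delta(\sigma)+k^{-1}G(k^{-2}).
\]
Hence $\limsup_k\int j^*(\sigma_k)\le J(\theta,\tau)$. The opposite inequality for the lower limit follows from part (i) and Corollary~\ref{cor:lsc}.
\end{proof}

\section{Proof of the main result}\label{sc:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r:=p$ if $p<\infty$, and $r:=n+1$ otherwise. Admissible stresses are divergence-free in $\Omega$, since $f$ is supported on $\partial\Omega$.

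\emph{Step~1: Lower bound.} After passing to a subsequence, we may assume that there are admissible stresses $\sigma_k$, vanishing outside $\omega_k$, with $\|\sigma_k\|_p\to K:=\liminf_k\mathscr C(\omega_k)<\infty$ and $\sigma_k\wto\sigma$ in $L^r$. Then $\sigma$ is admissible. If $p<\infty$, we may also assume that $|\sigma_k|_q^p\dd x$ converges weakly* to a measure. Let $g^p$, with $g\ge0$, be the density of its absolutely continuous part. If $p=\infty$, let $g:=K$. In both cases $\|g\|_{L^p}\le K$, so it suffices to show that $N_p(\theta,\sigma)\le g$ a.e.

Let $\bar x$ be a Lebesgue point of $\theta$ and $\sigma$, and for $p<\infty$ a point of differentiability of the limit measure. Write $\theta_0,\tau,g_0$ for the values of $\theta,\sigma,g$ at $\bar x$. Blowing up at $\bar x$ and choosing a diagonal sequence, we obtain divergence-free fields $\tilde\sigma_k$ on $Q$ that vanish outside sets $\tilde\omega_k$ and satisfy
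\[
\chi_{\tilde\omega_k}\wsto\theta_0,\qquad\tilde\sigma_k\wto\tau\ \text{ in }L^r(Q),\qquad\limsup_k\|\tilde\sigma_k\|_p\le g_0 .
\]
Thus $|\tau|_q\le g_0$, which settles the case $\theta_0=1$. If $\theta_0=0$, H\"older's inequality gives $\tau=0$. If $0<\theta_0<1$, use Lemma~\ref{lem:cut} to define
\[
\hat\sigma_k:=\zeta\tilde\sigma_k+(1-\zeta)\tau+\K(\tilde\sigma_k-\tau).
\]
The periodic extension of $\hat\sigma_k$ is divergence-free with mean $\tau$. It vanishes on $Q_\e\setminus\tilde\omega_k$, whose measure tends to $(1-\theta_0)|Q_\e|$. The last term in $\hat\sigma_k$ tends to zero in $L^p$, since $\K$ is compact. By convexity, $\limsup_k\|\hat\sigma_k\|_p$ is at most $g_0(1+|Q\setminus Q_\e|)^{1/p}$, where $1/\infty:=0$. Theorem~\ref{thm:cell}(i) and Corollary~\ref{cor:lsc} give
\[
N_p\bigl(1-(1-\theta_0)|Q_\e|,\tau\bigr)\le g_0(1+|Q\setminus Q_\e|)^{1/p}.
\]
Letting $\e\downarrow0$ and using Corollary~\ref{cor:lsc} again proves (i).

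\emph{Step~2: Recovery with approximate volume.} Let $\sigma$ be admissible with $g:=N_p(\theta,\sigma)\in L^p(\Omega)$, and recall that $|\sigma|_q\le g$. Fix $\e>0$. Let $\bar x$ be a Lebesgue point of $\theta$ and an $L^r$-Lebesgue point of $\sigma$. We also require that it be a Lebesgue point of $g^p$ if $p<\infty$, and that $g(\bar x)\le\|g\|_{L^\infty}$ if $p=\infty$. Put
\[
\sigma_\ell(y):=\sigma(\bar x+\ell y),\qquad\varphi_\ell:=\sigma(\bar x)-\sigma_\ell,\qquad y\in Q .
\]
Then $\varphi_\ell\to0$ in $L^r(Q)$ as $\ell\to0$, so $\K\varphi_\ell\to0$ in $L^p(Q)$. The field $\sigma_\ell+\zeta\varphi_\ell+\K\varphi_\ell$ equals $\sigma(\bar x)$ on $Q_\e$. Replace it there by a rescaled copy of the field of Lemma~\ref{lem:real} for $(\theta(\bar x),\sigma(\bar x))$, with $\delta$ small, and scale back.

For all small $\ell$ we obtain a field $\tilde\sigma$ on the cube $Q':=\bar x+\ell Q$ with the following properties, where $C$ depends only on $n$:
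\begin{itemize}
\item $\tilde\sigma-\sigma$, extended by zero, is divergence-free in $\R^n$;
\item $\int_{Q'}|\tilde\sigma|_q^p\le\int_{Q'}g^p+\e|Q'|$ if $p<\infty$, and $|\tilde\sigma|_q\le\|g\|_{L^\infty}+\e$ if $p=\infty$;
\item $\tilde\sigma$ vanishes on a finite union of open balls whose measure is within $C\e|Q'|$ of $\int_{Q'}(1-\theta)$;
\item $\tilde\sigma$ is locally constant on an open set of measure at least $(1-C\e)|Q'|$.
\end{itemize}
By Vitali's covering theorem, finitely many disjoint such cubes, of side less than $\e$, cover $\Omega$ up to a set of measure $\e$. Keep $\sigma$ outside these cubes.

Taking $\e=1/k$, we get admissible stresses $\sigma_k$ with $\limsup_k\|\sigma_k\|_p\le\|g\|_{L^p}$. They vanish on finite unions of balls $W_k$ with $\chi_{W_k}\wsto1-\theta$, and they are locally constant on open sets $O_k$ with $|\Omega\setminus O_k|\to0$.

\emph{Step~3: The exact volume.} For $X\in\Ms$ and $0<\eta<1$, test with the path $X\log(s/\eta)/\log(1/\eta)$ on $(\eta,1)$. By \eqref{Ybd},
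\begin{equation}\label{hole}
N_\infty(1-\eta,X)\le|X|_q+\frac{\rc(X)}{\log(1/\eta)}.
\end{equation}
The $\sigma_k$ are bounded in $L^2$, and $|\Omega\setminus W_k|\to m$. So there is $C'$ such that, for large $k$, the open set $\{x\in O_k\setminus\overline{W_k}:|\sigma_k|_q\le C'\}$ has measure at least $m/2$. Choose in it finitely many disjoint cubes, of total measure at least $m/4$, on each of which $\sigma_k$ is constant.

Pick $\eta_k\downarrow0$ with $\eta_km/8>|\Omega|-m-|W_k|$. In each of these cubes, apply Lemma~\ref{lem:real} for the exponent $\infty$, with volume fraction $1-\eta_k$ and $\delta=\eta_k/2$. By \eqref{hole}, this increases $|\sigma_k|_q$ by an amount that tends to zero uniformly. The new stress is still admissible, and it vanishes on an open set $W_k'\supset W_k$ with $|W_k'|>|\Omega|-m$. After shrinking $W_k'\setminus W_k$ if necessary, we have $|W_k'\setminus W_k|\to0$.

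Choose finitely many disjoint closed balls in $W_k'$ of total measure exactly $|\Omega|-m$, and let $\omega_k$ be their complement in $\Omega$. Then $\omega_k\in\A_m$, $\chi_{\omega_k}\wsto\theta$, and
\[
\limsup_k\mathscr C(\omega_k)\le\|N_p(\theta,\sigma)\|_{L^p(\Omega)}.
\]
A diagonal argument over admissible $\sigma$, combined with (i), proves (ii) when $\overline{\mathscr C}(\theta)<\infty$. If $\overline{\mathscr C}(\theta)=\infty$, then by (i) any sequence in $\A_m$ with $\chi_{\omega_k}\wsto\theta$ will do, and the above construction for $\sigma=0$ provides one.

\emph{Step~4: Minimizers.} Every sequence of shapes in $\A_m$ has a subsequence whose characteristic functions converge weakly* to a density of mass $m$. Assertion (iii) therefore follows from (i) and (ii).
\end{proof}

\appendix

\section{The least weight of a von Mises sheet}\label{ax}

Let $n=2$ and
\[
q(\tau)=\tau_{11}^2-\tau_{11}\tau_{22}+\tau_{22}^2+3\tau_{12}^2=x_0^2+3(x_1^2+x_2^2).
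\]
Then $q\le1$ is the von Mises condition in plane stress, and \eqref{rho2} gives Michell's integrand $\rc(\tau)=|\tau_1|+|\tau_2|$. Up to symmetries, a stress has the form $\tau=\diag(\pm a,b)$ with $0\le a\le b$. Assume that $q(\tau)<1$, and let
\[
h(x):=\pm\frac x2+\sqrt{1-\frac34x^2}
\]
be the larger root $y$ of $q(\diag(\pm x,y))=1$. We claim that, for $0<\theta<1$, we have $N_\infty(\theta,\tau)\le1$ if and only if
\begin{equation}\label{sheet}
\log\frac1{1-\theta}\ \ge\ \int_0^a\frac{2\dd x}{h(x)-x}+\log\frac{h(a)-a}{h(a)-b}.
\end{equation}
For small stresses, this reads $\theta\ge a+b$ to leading order.

Given a diagonal path $\Sigma$ to $\tau$, let $\ell(s):=\int_s^1\max_j|x_j(\Sigma')|$. Replace the coordinate $x_j(\Sigma)$ by $\operatorname{sgn}(x_j(\tau))\,(|x_j(\tau)|-\ell)_+$. This gives a path to $\tau$ and increases neither $q(\Sigma)$ nor $\rc(\Sigma')$. By uniqueness, every minimizer in Lemma~\ref{lem:weight} is unchanged by this operation. It therefore runs monotonically along the polygon from $0$ through $\diag(\pm a,a)$ to $\tau$. The path of Proposition~\ref{prop:compare} is a uniform limit of such minimizers and has the same property.

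If $N_\infty(\theta,\tau)\le1$, that proposition with $M(s)=s-s_0$ thus gives a path along the polygon with $Y_\Sigma\le1$. On the two sides of the polygon we have, respectively,
\begin{align*}
\Sigma&=\diag(\pm x,x),& Y_\Sigma&=q\bigl(\diag(\pm x,\,x+2sx')\bigr),\\
\Sigma&=\diag(\pm a,x),& Y_\Sigma&=q\bigl(\diag(\pm a,\,x+sx')\bigr).
\end{align*}
So $Y_\Sigma\le1$ means $2sx'\le h(x)-x$ on the first side and $sx'\le h(a)-x$ on the second. Integration gives \eqref{sheet}. Conversely, if \eqref{sheet} holds, the path that moves at the maximal speed and then rests at $\tau$ satisfies $Y_\Sigma\le1$.

\end{document}
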